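# The 2-dimensional nonlinear Schrödinger–Maxwell system with and without confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar electrostatic Schrödinger–Maxwell system with a focusing, mass subcritical power. In the absence of an external potential, we prove that every solution with finite variance disperses completely. No symmetry or smallness is assumed, and the coupling may be arbitrarily weak. We also find the exact growth of the kinetic energy and of the variance. With a confining potential, we obtain infinitely many standing waves in the range of exponents left open by Azzollini and Pimenta.

## 1. Introduction

This paper is concerned with the long time behaviour of the system

$$
\begin{cases} i\psi_t+\Delta\psi+q\phi\psi+|\psi|^{p-2}\psi=0 &\text{in }\mathbb R\times\mathbb R^2,\\ \Delta\phi=|\psi|^2 &\text{in }\mathbb R\times\mathbb R^2,\end{cases}\tag{$\mathcal P_0$}
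$$

where $q>0$, $p>2$ and $\phi$ is the Newtonian potential of $|\psi|^2$. It describes a charged field which is pushed apart by its own electric field and held together by a local attraction.

In three dimensions the coupling goes back to Benci and Fortunato [4], and the attraction may prevail. Standing waves exist for weak coupling [20], and some of them are stable [3, 21]. In the plane, standing waves exist when the sign of $q$ is reversed [7]. For the electrostatic sign $q>0$, Cingolani and Jeanjean [6] raised the existence of standing waves with given frequency, or with given mass and $p>4$, as open questions; see also [22]. The Cauchy problem was studied by Masaki [17], and dispersion estimates without the local attraction are due to Dolbeault and Rein [8].

Azzollini [1] introduced a confining potential. Later, Azzollini and Pimenta [2] considered

$$
\begin{cases}-\Delta u+(1+|x|^\alpha)u-q\phi u-|u|^{p-2}u=0&\text{in }\mathbb R^2,\\ \Delta\phi=u^2&\text{in }\mathbb R^2,\end{cases}\tag{$\mathcal P_1$}
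$$

and obtained the following result.

**Theorem 1.1** ([2]). *Problem $(\mathcal P_1)$ has infinitely many solutions when $\alpha>0$ and $p\in(2,3)\cup[4,\infty)$.*

The range $3\le p<4$ was left open, and we settle it in Theorem 5.1. Our main purpose, however, is to understand what happens when the confinement is removed.

For $q=0$ and $2<p<4$, the first equation of $(\mathcal P_0)$ has stable solitons of every mass [5], and the asymptotic behaviour of its large solutions is a well known open problem. In Theorem 4.1 we show that any $q>0$ destroys every coherent structure. Each solution of mass $M>0$ and finite variance satisfies, as $t\to\infty$,

$$
\sup_{z}\int_{|x-z|\le t^\gamma}|\psi|^2\,dx\to0\quad\text{for all }\gamma<1,\qquad \|\nabla\psi\|_2^2\sim\frac{qM^2}{4\pi}\log t .
$$

Thus soliton resolution holds, with no solitons, in the sense that no mass remains localized. We know of no earlier large data result of this kind for $(\mathcal P_0)$, even for radial data.

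The main step is Theorem 3.1, which says that no nonzero solution is bounded in $H^1$, even on time average. It assumes neither compactness nor finite energy. Corollary 3.7 excludes standing waves for every $p>2$, which answers the questions in [6].

The virial of $(\mathcal P_0)$ has no sign, and for small $q$ a soliton can lose mass only by tunnelling. We therefore reduce dispersion to a rigidity theorem, in the spirit of [14, 16]. Several other ideas have known precedents.

- Virial weights of increasing growth were used in [23], and virial bounds on the mass bound by an atom in [15].
- Flattening a convex weight near clusters is inspired by Graf's vector field [12].
- The exponential weights come from [9, 10, 13].
- The Lyapunov functional of Section 4 is a form of the pseudo-conformal law, as in [8].

What is specific to the plane is that the Coulomb barrier has infinite depth, and that a cluster releases unbounded energy when it breaks up.

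The paper is organized as follows. Section 2 collects the basic identities. Section 3 contains the nonexistence results, Section 4 the dispersion theorem, and Section 5 the study of $(\mathcal P_1)$.

## 2. Functional framework and some technical results

Unless otherwise stated, $2<p<4$. We put $\delta=(p-2)/2\in(0,1)$, $\kappa=2(p-2)/p$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

A *solution* of $(\mathcal P_0)$ is a function $\psi\in L^\infty_{loc}(\mathbb R;H^1)$ which solves the first equation in distributions, with a real, locally bounded $\phi$ such that
$$\nabla\phi=\frac1{2\pi}\frac{x}{|x|^2}*|\psi|^2 .$$
Adding a function of $t$ to $\phi$ only changes the phase of $\psi$. This class is invariant under translations and Galilean transformations. We write

$$
\rho=|\psi|^2,\quad j=2\operatorname{Im}(\bar\psi\nabla\psi),\quad M=\int\rho,\quad K=\int|\nabla\psi|^2,\quad P=\int|\psi|^p,\quad e=\frac K2-\frac Pp .
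$$

Constants may depend on $M,p,q$. By the Hölder and Gagliardo–Nirenberg inequalities,

$$
\|\nabla\phi\|_\infty\le C\|\rho\|_1^{1/4}\|\rho\|_3^{3/4}\le CK^{1/2},\qquad P\le CK^\delta.\tag{2.1}
$$

On a unit square $Q$ with mass $m_Q=\int_Q\rho$,

$$
\int_Q|\psi|^p\le Cm_Q\|\psi\|_{H^1(Q)}^{p-2}\le Cm_Q^{\delta}\|\psi\|_{H^1(Q)}^2 .\tag{2.2}
$$

The usual regularization gives $\rho_t+\operatorname{div}j=0$, the conservation of $M$ and of the momentum $\int j$, and the virial identity

$$
\frac d{dt}\int(a_t\rho+\nabla a\cdot j)=\int\Big[a_{tt}\rho+2\nabla a_t\cdot j+4D^2a(\nabla\psi,\nabla\bar\psi)-\Delta^2a\,\rho-\kappa\Delta a\,|\psi|^p\Big]+\mathcal C[a].\tag{2.3}
$$

Here $a_t$, $a_{tt}$, $\nabla a_t$ and the space derivatives of $a$ of orders one to four are bounded, locally in time, and

$$
\mathcal C[a]=\frac q{2\pi}\iint\frac{(\nabla a(x)-\nabla a(x'))\cdot(x-x')}{|x-x'|^2}\rho(x)\rho(x')\,dx\,dx' .
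$$

The last integrand is nonnegative when $a$ is convex in $x$.

We shall use weights $a=b(t)G(y)$ with $y=(x-\xi(t))/b(t)$. Put $u=\dot\xi+\dot b\,y$ and $\Pi=2\nabla\psi-iu\psi$. Then

$$\nabla a_t=-b^{-1}D^2G\,u,\qquad a_{tt}=\ddot b\,(G-y\cdot\nabla G)-\ddot\xi\cdot\nabla G+b^{-1}D^2G(u,u).$$

Hence $\mathcal M=\int(a_t\rho+\nabla a\cdot j)$ satisfies

$$
\mathcal M'=\int\Big[\frac{D^2G(\Pi,\bar\Pi)}b+\ddot b(G-y\cdot\nabla G)\rho-\ddot\xi\cdot\nabla G\,\rho-\frac{\Delta^2G}{b^3}\rho-\frac{\kappa\Delta G}b|\psi|^p\Big]+\mathcal C[a].\tag{2.4}
$$

Identities (2.3), (2.4) and the first inequality in (2.2) hold for every $p>2$.

**Lemma 2.1.** *Let $\psi$ be a solution and $J$ an interval of length one.*

*(i) We have $\int_JP\,dt\le C$. If $0\le\zeta(t,x)\le1$ is Lipschitz and $\Delta\zeta$ is bounded, then*

$$
\int_J\int|\zeta\psi|^p\le C\int_J\big(\|\zeta\psi\|_2^p+\|F\|_2^2\big)dt,\qquad F=i\zeta_t\psi+2\nabla\zeta\cdot\nabla\psi+\Delta\zeta\,\psi .
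$$

*The constant depends only on $M,p,q$.*

*(ii) We have $\psi\in C(\mathbb R;H^1)$ and $e'=\frac q2\int\nabla\phi\cdot j$.*

*Proof.* Splitting the logarithm near the origin, write $q\phi=\Phi_1+\Phi_2$. Here $\|\Phi_2\|_2\le C$, and each space derivative of $\Phi_1$ of positive order is bounded in terms of $M$ and $q$.

For real potentials whose derivatives of order at least two are bounded, the propagator satisfies the $L^1\to L^\infty$ bound $C|t-t'|^{-1}$ for short times [11]. It therefore satisfies the local Strichartz estimates. These persist after adding potentials bounded in $L^\infty_tL^r_x$ with $r>1$ (see [24]). This applies to $\Phi_2$ and to $|\psi|^{p-2}$, whose $L^{1/\delta}$ norm is $M^\delta$.

Since $\zeta\psi$ solves the resulting linear equation with source $F$,

$$\|\zeta\psi\|_{L^p(J\times\mathbb R^2)}\le C\big(\inf_J\|\zeta\psi\|_2+\|F\|_{L^1(J;L^2)}\big).$$

Taking $\zeta=1$ gives the first bound in (i). The second follows from the last display if $\int_J\|F\|_2^2\le1$, and from the first bound otherwise.

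Next, $(i\partial_t+\Delta+\Phi_1)\nabla\psi\in L^\infty(J;L^2+L^{4/3})$, so $\nabla\psi\in C(J;L^2)\cap L^4(J\times\mathbb R^2)$. As in [18], this justifies the energy computation after mollification. Indeed, the gradient of the nonlinear commutator tends to zero in $L^{4/3}_{t,x}$, and the commutator with the Lipschitz function $\phi$ tends to zero in $L^1_tH^1$. ∎

We shall also need the screened kernel $\ell_R(x)=\frac12\log(1+R^2/|x|^2)$.

**Remark 2.2.** Every datum in $H^1$ generates a solution. Replacing $\log|x|$ by $-\ell_R$ gives a Hartree equation with global $H^1$ solutions [5]. The bound $|e'|\le CK$ holds uniformly in $R$. Normalizing $\phi(t,0)=0$, we may let $R\to\infty$ by local compactness. Our results hold for every solution, so uniqueness plays no role.

## 3. Nonexistence results for $(\mathcal P_0)$

This section is devoted to the following rigidity theorem.

**Theorem 3.1.** *Let $q>0$ and $2<p<4$. If a solution of $(\mathcal P_0)$ satisfies*

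$$
\sup_{T\ge1}\frac1T\int_{-T}^TK\,dt<\infty,\tag{3.1}
$$

*then it vanishes identically.*

Until the end of Subsection 3.3 we assume (3.1) and $M>0$. After a Galilean transformation, $\int j=0$. For $0<\varepsilon<M/2$, let $D_\varepsilon(t)$ be the least radius of a ball carrying mass at least $M-\varepsilon$ at time $t$. This function is locally bounded.

### 3.1. A bound on the spreading

**Lemma 3.2.** *For every $\varepsilon$ and all large $|t|$, we have $D_\varepsilon(t)\le C_\varepsilon|t|/\sqrt{\log|t|}$.*

*Proof.* Let $W_R=\iint\ell_R(x-x')\rho\rho$. Since $|\nabla\ell_R+x/|x|^2|\le1/R$, Lemma 2.1 gives

$$\Big|\frac d{dt}\Big(e+\frac q{8\pi}W_R\Big)\Big|\le\frac{C\sqrt K}R .$$

By (3.1), the quantity $e+\frac q{8\pi}W_R$ varies by $O(1)$ on $|t|\le2R$. By Fatou's lemma, $W_R(0)\ge(M^2-o(1))\log R$.

If $D_\varepsilon(t)>\sqrt R$, the pairs with $|x-x'|>\sqrt R$ have mass at least $\varepsilon M$. Then

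$$W_R(t)\le(M^2-\varepsilon M/2)\log R+C+C\sqrt{K(t)}.$$

Consequently, for large $R$ and $|t|\le 2R$,

$$
D_\varepsilon(t)>\sqrt R\quad\Longrightarrow\quad K(t)\ge c_\varepsilon\log R .\tag{3.2}
$$

Now let $R=|t_0|$, and suppose that $d=D_\varepsilon(t_0)>4\sqrt R$. Test the continuity equation with cutoffs at scale $d$. This gives $D_{\varepsilon/2}(t)\ge d/4$ as long as $\int_{t_0}^t\sqrt K\le c\varepsilon d$. During this time $K\ge c_{\varepsilon/2}\log R$, so by (3.1) it ends before $t_0+R$. Therefore

$$c\varepsilon d\le(c_{\varepsilon/2}\log R)^{-1/2}\int_{t_0}^{t_0+R}K\le C_\varepsilon R/\sqrt{\log R}.\qquad∎$$

### 3.2. A Morawetz estimate with a moving centre

**Lemma 3.3.** *Let $k\ge9$ be odd. There are $\varepsilon_0,\sigma\in(0,1)$ and $R_0,C$, depending only on $k,M,p,q$, with the following property. Let $t_0\in\mathbb R$, $R\ge R_0$ and $b(t)=\sqrt{R^2+\sigma^2(t-t_0)^2}$. Suppose that a continuous function $\theta(t)$ satisfies*

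$$
b^{-1/2}\le\theta\le\varepsilon_0,\qquad D_{\varepsilon_0}\le\theta b,\qquad\Theta:=\int_{\mathbb R}\theta^{k-1}\frac{dt}b\le1 .
$$

*Then there is a curve $\xi(t)$ such that, with $y=(x-\xi)/b$,*

$$
\sup_t\Big(|\dot\xi|+\int\min(|y|,1)^k\rho\Big)+\int_{\mathbb R}\frac{dt}b\int_{1/8\le|y|\le8}\big(|\nabla\psi|^2+\rho\big)\le C\Theta .
$$

*Proof.* Until the last step, constants are independent of $\varepsilon_0,\sigma,R$.

*Step 1: the centre.* Fix $Y\in C_c^\infty(B_2;\mathbb R^2)$ with $Y(y)=y$ on $B_1$. At time $t$, let $B(z,\theta b)$ carry mass at least $M-\varepsilon_0$. For small $\varepsilon_0$, the map

$$\xi\mapsto\xi+\frac bM\int Y\Big(\frac{x-\xi}b\Big)\rho\,dx$$

is a contraction of $\bar B(z,b/2)$ into $B(z,C\varepsilon_0b)$. Its fixed point $\xi(t)$ satisfies

$$
\int Y(y)\rho=0,\qquad\int DY(y)\rho=M\,\mathrm{Id}+O(\varepsilon_0).\tag{3.3}
$$

It does not depend on $z$, because any two such balls meet. By (2.3) and the implicit function theorem, $\xi\in W^{2,\infty}_{loc}$.

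*Step 2: the weight.* Let $G(y)=g(|y|)$, where $g(0)=0$ and $g'(r)=(r/\langle r\rangle)^k$. Then $G$ is smooth and convex, and

$$g''=kr^{k-1}\langle r\rangle^{-k-2}\le kg'/r,\qquad0\le rg'-g\le Cg',\qquad|\Delta^2G|\le Cg'/r^3 .$$

Define

$$
w=\frac{g'(|y|)}{b|y|},\quad N=\int g'(|y|)\rho,\quad\mathcal F=\int w\rho,\quad\mathcal Z=\mathcal F+\frac1b\int D^2G(\Pi,\bar\Pi).
$$

Put $s=\theta+|z-\xi|/b$, so that $s\le C\varepsilon_0$. The mass in $\{|y|>s\}$ is at most $\varepsilon_0$, whence $N\le C\varepsilon_0$.

By (3.3), $s\le2\theta+C\int|y|\rho$, where the integral is over the part of $\{|y|\le2\}$ outside $B(z,\theta b)$. Hölder's inequality then gives

$$
s^{k-1}/b\le C\theta^{k-1}/b+C\varepsilon_0^{k-2}\mathcal F .\tag{3.4}
$$

*Step 3: the terms in (2.4).* If $|y'|\le s$ and $|y|\ge4s$, then

$$(\nabla G(y)-\nabla G(y'))\cdot(y-y')\ge\tfrac14|y|g'(|y|).$$

Keeping only these pairs, we find

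$$
\mathcal C[a]\ge c\mathcal F-Cs^{k-1}/b .\tag{3.5}
$$

Splitting at $|y|=b^{-1/2}$ gives

$$b^{-3}\int|\Delta^2G|\rho\le CR^{-1}\mathcal F+C\theta^{k-1}/b.$$

The nonlinear term is bounded by $C\int w|\psi|^p$. On a unit time interval, the region $|y|\lesssim b^{-1/2}$ contributes at most $C\int\theta^{k-1}dt/b$, by the first bound in Lemma 2.1(i).

Cover the remaining region by dyadic cutoffs $\zeta_l=\zeta(2^{-l}|y|)$, and apply the second bound in Lemma 2.1(i). The source is $\nabla\zeta_l\cdot\Pi+\Delta\zeta_l\,\psi$, which involves only the radial component of $\Pi$. In this region

$$w\,|x-\xi|^{-2}\le CR^{-1}g''(|y|)/b,$$

so the sources contribute at most $CR^{-1}\mathcal Z$. The shells contained in $\{|y|>s\}$ have mass at most $\varepsilon_0$ and contribute $C\varepsilon_0^\delta\mathcal F$. The other shells contribute $Cs^{k-1}/b$. Hence, on any interval $J=[T_1,T_2]$ of length at least one,

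$$
\int_J\int w|\psi|^p\le C\int_J\Big[(\varepsilon_0^\delta+R^{-1})\mathcal Z+\frac{s^{k-1}}b\Big]dt .\tag{3.6}
$$

*Step 4: conclusion.* For $\varepsilon_0$ small and $R$ large, (2.4) and (3.4)–(3.6) yield

$$
c\int_J\mathcal Z\le\mathcal M(T_2)-\mathcal M(T_1)+C\int_J(|\ddot\xi|+\ddot b)N+C\Theta .\tag{3.7}
$$

Next apply (2.4) with a component $Y_i$ in place of $G$. By (3.3), its left side is zero. The functions $D^2Y_i$ and $Y_i-y\cdot\nabla Y_i$ are supported in $1\le|y|\le2$. The Coulomb integrand vanishes when $|y|,|y'|\le1$, and is at most $C/(b\max(|y|,|y'|))$ otherwise. Using (3.3), (3.4) and (3.6), we obtain

$$
\int_J|\ddot\xi|\le C\int_J(\mathcal Z+\ddot bN)+C\Theta .\tag{3.8}
$$

Moreover, $N'=b^{-1}\int g''\frac y{|y|}\cdot\operatorname{Im}(\bar\psi\Pi)$, so $|N'|\le C\mathcal Z$. Recall that $N\le C\varepsilon_0$ and $\int\ddot b\le2\sigma$. For small $\varepsilon_0$ and $\sigma$, we can therefore absorb the integral on the right of (3.7). This gives

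$$
\sup_JN+\int_J(\mathcal Z+|\ddot\xi|)\le C\big(\Theta+|\mathcal M(T_1)|+|\mathcal M(T_2)|+N(T_2)\big).
$$

Differentiating the first identity in (3.3) and using $\int j=0$, we get $|\dot\xi|\le C(\sqrt{KN}+N)$. The same bound follows for $|\mathcal M|$.

By Lemma 3.2, for each $\varepsilon$ and large $|t|$, a ball of radius $o(b)$ carries mass $M-\varepsilon$. Step 1, applied to this ball, shows that $N\to0$ as $|t|\to\infty$. Now let $T_1\to-\infty$ and $T_2\to\infty$ along times where $K$ is bounded, which is possible by (3.1). We obtain

$$\sup N+\sup|\dot\xi|+\int\mathcal Z\le C\Theta .$$

In particular $u$ is bounded on $|y|\le8$, and the statement follows. ∎

### 3.3. Uniform localization

The next step excludes that the solution splits into distant pieces which later recombine.

**Lemma 3.4.** *For $k$ and $\varepsilon_0$ as in Lemma 3.3, the function $D=D_{\varepsilon_0}$ is bounded.*

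*Proof.* Suppose that it is unbounded. The function $\omega(t)=t(\log(\mathrm e+t))^{-1/4}$ is increasing and subadditive on $[0,\infty)$, and $D(t)=o(\omega(|t|))$ by Lemma 3.2. Almost maximizing $D(t)-\omega(|t-t_n'|)$, where $D(t_n')\to\infty$, we find times $t_n$ such that

$$R_n:=D(t_n)\to\infty,\qquad D(t)\le2R_n+\omega(|t-t_n|)\quad\text{for all }t .$$

For each $n$, translate so that $t_n=0$ and $B(0,R_n)$ carries mass $M-\varepsilon_0$ at that time. Let $\mu^n_\tau$ be the image of $\rho(R_n\tau,x)\,dx$ under $x\mapsto x/R_n$.

*Step 1: the rescaled limit.* For fixed large $\Lambda$ and for $n$ large, apply Lemma 3.3 with

$$R=\Lambda R_n,\qquad\theta=2R_n/b+\sigma^{-1}(\log b)^{-1/4}.$$

Since $k\ge9$, we have $\Theta\le C\Lambda^{1-k}+o(1)$. The bound on the $k$-th moment at $t=0$ gives $|\xi(0)|\le C\Lambda^{1/k}R_n$. The bound on $\dot\xi$ extends this to $|t|\le\Lambda R_n$. Thus, for $n\ge n(\Lambda)$,

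$$
\sup_{|\tau|\le\Lambda}\int\min(|x|,\Lambda)^kd\mu^n_\tau\le C\Lambda,\qquad\int_{-\Lambda}^\Lambda d\tau\int_{\Lambda/2\le|x|/R_n\le3\Lambda}(|\nabla\psi|^2+\rho)\,dx\le C\Lambda^{2-k}.\tag{3.9}
$$

For $\alpha\in C_c^\infty$, identity (2.3) with $a=R_n^2\alpha(x/R_n)$ reads

$$
\frac{d^2}{d\tau^2}\int\alpha\,d\mu^n_\tau=\int\Big[4D^2\alpha\big(\tfrac x{R_n}\big)(\nabla\psi,\nabla\bar\psi)-\kappa\Delta\alpha\big(\tfrac x{R_n}\big)|\psi|^p\Big]dx+\mathcal C^n[\alpha]+O(R_n^{-2}),\tag{3.10}
$$

where $\mathcal C^n$ is $\mathcal C$ computed with $\mu^n_\tau$.

Let $\alpha_\Lambda=|x|^2\chi(x/\Lambda)$, where $\chi$ is a cutoff equal to one on $B_1$ and supported in $B_2$. By (3.9) and (2.2), the terms caused by $\chi$ are $O(\Lambda^{2-k})$ in $L^1(-\Lambda,\Lambda)$. Writing $K^n_\Lambda(\tau)=\int_{|x|\le\Lambda R_n}|\nabla\psi|^2$, we get

$$
\frac{d^2}{d\tau^2}\int\alpha_\Lambda\,d\mu^n_\tau\ge8K^n_\Lambda-CP-O_{L^1}(\Lambda^{2-k}).\tag{3.11}
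$$

By Lemma 2.1(i), the averages of $P$ are bounded. Hence $K^n_\Lambda$ is bounded in $L^1_{loc}$, and the continuity equation makes $\mu^n_\tau$ equicontinuous in $\tau$.

Along a subsequence, $\mu^n_\tau\to\mu_\tau$ narrowly for every $\tau$, where $\mu_\tau$ is a continuous family of measures of mass $M$. By (3.9), $I(\tau)=\int|x|^2d\mu_\tau$ is continuous and $I(\tau)\le C(1+|\tau|)^{2/k}$.

*Step 2: convexity.* Write $\partial_h^2f(\tau)=f(\tau+h)+f(\tau-h)-2f(\tau)$ and $\Gamma(\tau)=(\mu_\tau\otimes\mu_\tau)\{x\ne x'\}$. We claim that, at every $\tau_0$,

$$
\limsup_{h\to0}h^{-2}\partial_h^2I(\tau_0)\ge\frac q{2\pi}\Gamma(\tau_0).\tag{3.12}
$$

We may assume that $\partial^2_hI(\tau_0)\le\frac q{2\pi}M^2h^2$ for small $h$, since otherwise (3.12) holds. Integrate (3.11) against $(2h-|\tau-\tau_0|)_+$, and let $n\to\infty$ and then $\Lambda\to\infty$. Since $K^n_\Lambda$ increases with $\Lambda$, we obtain

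$$
\limsup_n\int_{\tau_0-h}^{\tau_0+h}K^n_\Lambda\,d\tau\le Ch\qquad\text{for all }\Lambda\text{ and all small }h .\tag{3.13}
$$

Fix $\varepsilon>0$, and let $z_1,\dots,z_m$ be the atoms of $\mu_{\tau_0}$ of mass at least $\varepsilon$. Choose $0\le H\in C_c^\infty$ with $H=|x|^2$ on $B_1$ and $D^2H\le2\,\mathrm{Id}$. For small $s$, put

$$a_s=\sum_is^2H\big((x-z_i)/s\big).$$

Then $|x|^2-a_s$ is convex, has uniformly bounded Hessian, and is affine on each $B(z_i,s)$. Also $|\nabla a_s|\le Cs$, and $\int a_s\,d\mu_{\tau_0}=o(s^2)$ as $s\to0$.

Take $h=\eta s$. For small $s$, every ball of radius $s/2$ centred outside $\bigcup_iB(z_i,s)$ has $\mu_{\tau_0}$-mass at most $2\varepsilon$. Fix $\eta$ small in terms of $\varepsilon$. By (3.13) and the continuity equation, the concentric balls of radius $s/4$ have $\mu^n_\tau$-mass at most $3\varepsilon$. This holds for $|\tau-\tau_0|\le h$ and large $n$.

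Now use (3.10) with $\alpha=\alpha_\Lambda-a_s$, integrated against $(h-|\tau-\tau_0|)_+$. Up to the errors caused by $\chi$, the terms are estimated as follows.

- The kinetic term is nonnegative.
- The nonlinear term vanishes on the balls $B(z_i,s)$. By (2.2) and (3.13), it is at least $-C\varepsilon^\delta h^2$.
- The quotient in the Coulomb term is nonnegative. It is at least $1$ when $|x-x'|>\sqrt s$.

Let $n\to\infty$ and then $\Lambda\to\infty$. By lower semicontinuity, as $s\to0$,

$$\partial_h^2\int(|x|^2-a_s)\,d\mu_\tau\Big|_{\tau_0}\ge h^2\Big(\frac q{2\pi}\Gamma(\tau_0)-C\varepsilon^\delta-o(1)\Big).$$

Since $a_s\ge0$, we also have

$$\partial_h^2\int a_s\,d\mu_\tau\Big|_{\tau_0}\ge-2\int a_s\,d\mu_{\tau_0}=-o(h^2).$$

Adding these inequalities and letting $\varepsilon\to0$ proves (3.12).

*Step 3: conclusion.* A continuous function with nonnegative upper symmetric second derivative is convex. So $I$ is convex and, being sublinear, constant. By (3.12), $\Gamma(0)=0$, so $\mu_0$ is a Dirac mass. But $D(t_n)=R_n$ implies that every open ball of radius $1/2$ has $\mu_0$-mass at most $M-\varepsilon_0$. This is a contradiction. ∎

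**Lemma 3.5.** *After a translation in space, for every $m$,*

$$
\sup_t\Big(K(t)+\int\langle x\rangle^m\rho\,dx+\int_t^{t+1}\!\!\int\langle x\rangle^m|\nabla\psi|^2\Big)<\infty .\tag{3.14}
$$

*Proof.* By Lemma 3.4, we can apply Lemma 3.3 with $\theta=b^{-1/2}$, for any $k$, any $t_0$ and all large $R$. Then $\Theta\le C_kR^{-(k-1)/2}$.

Let $z(t)$ be the centre of a smallest ball carrying mass $3M/4$. Its radius is bounded, so $|\xi(t_0)-z(t_0)|\le R/8$ for large $R$. Hence the mass outside $B(z(t_0),2R)$ is at most $C_kR^{-(k-1)/2}$. All moments about $z(t)$ are therefore uniformly bounded.

The centre of mass is constant because $\int j=0$. Placing it at the origin makes $z(t)$ bounded. The weighted gradient bound follows from Lemma 3.3 by summing over dyadic $R$.

Finally, put $V_0=\frac1{2\pi}\iint\log|x-x'|\rho\rho$. It is bounded above, and $e-\frac q4V_0$ is conserved by Lemma 2.1(ii). By (2.1), $K$ is bounded. ∎

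### 3.4. A Carleman estimate

**Lemma 3.6.** *For any $p>2$, a solution satisfying (3.14) for every $m$ is zero.*

*Proof.* Suppose $M>0$, and put $W=|\psi|^{p-2}$ and $r=|x|$. Interpolation in (3.14) gives, uniformly in $t$,

$$\|W\|_{L^4(Q)}^2\le C\langle x\rangle^{-2}\quad\text{for every unit square }Q\ni x.$$

Applying (2.1) to the part of $\rho$ in $\{|x'|>r/2\}$, we also see that $r\partial_r\phi\to M/2\pi$ uniformly as $r\to\infty$. Fix a large $r_0$ such that $r\partial_r\phi\ge M/4\pi$ for $r\ge r_0$.

For a large parameter $\beta$, put $\nu=\beta^{-3}$ and define $L$ by $L^{2\nu}=\beta^3$. Let $\varphi$ be radial, with $\varphi(0)=0$ and

$$\varphi'(r)=\beta\,r\langle r\rangle^{-1-\nu}\langle r/L\rangle^{\nu-1}.$$

The function $e^{2\varphi}$ has polynomial growth. So (3.14) justifies (2.3) with $a=e^{2\varphi}$, and $v=e^\varphi\psi$ is bounded in $L^2$.

Put $Sv=2\varphi'v_r+\Delta\varphi\,v$. After integration by parts, (2.3) becomes

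$$
\begin{aligned}\frac12\frac{d^2}{dt^2}\|v\|_2^2={}&2\|Sv\|_2^2-2\operatorname{Re}\int W\bar v\,Sv\\&+\int\Big[4D^2\varphi(\nabla v,\nabla\bar v)+\big(4\varphi'^2\varphi''-\Delta^2\varphi+2q\varphi'\partial_r\phi\big)|v|^2\Big].\end{aligned}
$$

The right side is at least $\int\mathcal Q-\int W^2|v|^2$, where $\mathcal Q$ is the sum of $|Sv|^2$ and the square bracket.

*The region $r\ge r_0$.* Here

$$r\varphi'\ge\beta/2,\qquad|\varphi''|\le2\varphi'/r,\qquad|\Delta^2\varphi|\le C\varphi'/r^3,$$

with $C$ absolute. Since $\varphi'\le\beta r^{-\nu}$, we also have

$$-r\varphi'\varphi''\le\varphi'^2\Big(\nu+\frac{r^2}{L^2+r^2}\Big)\le\beta^2\nu+\beta^2L^{-2\nu}=\frac2\beta .$$

Furthermore,

$$|Sv|^2\ge\frac6{r\varphi'}|Sv|^2\ge\frac{\varphi'}r\Big(12|v_r|^2-\frac{54}{r^2}|v|^2\Big).$$

Thus, if $r_0$ and then $\beta$ are large,

$$\mathcal Q\ge\frac{\varphi'}r\Big[4|\nabla v|^2+\Big(\frac{qM}{2\pi}-\frac8\beta-\frac C{r^2}\Big)|v|^2\Big]\ge\frac{c\beta}{r^2}\big(|\nabla v|^2+|v|^2\big).$$

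*The region $r\le r_0$.* As $\beta\to\infty$, $\nabla\varphi/\beta\to x/\langle x\rangle$ in $C^3(\bar B_{r_0})$. Hence

$$\mathcal Q\ge c\beta\big(|\nabla v|^2+\beta^2r^2|v|^2\big)-C\beta|v|^2 .$$

By the compactness of $H^1(B_{r_0})\subset L^2(B_{r_0})$,

$$\int_{B_{r_0}}|v|^2\le o(1)\int_{B_{r_0}}\big(|\nabla v|^2+\beta^2r^2|v|^2\big)\qquad\text{as }\beta\to\infty.$$

Combining the two regions, we get

$$\int\mathcal Q\ge c\beta\int\langle x\rangle^{-2}(|\nabla v|^2+|v|^2).$$

By the Sobolev inequality on unit squares, $\int W^2|v|^2$ is at most $C$ times the last integral, with $C$ independent of $\beta$. For large $\beta$ we conclude that

$$\frac{d^2}{dt^2}\|v\|_2^2\ge\int\langle x\rangle^{-2}\rho\ge c>0 .$$

This contradicts the boundedness of $\|v\|_2$. ∎

*Proof of Theorem 3.1.* Combine Lemmas 3.5 and 3.6. ∎

**Corollary 3.7.** *Let $q>0$, $p>2$ and $\lambda\in\mathbb R$. Suppose that $u\in H^1(\mathbb R^2)$, that $\int\log(2+|x|)|u|^2<\infty$, and that*

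$$-\Delta u+\lambda u-\frac q{2\pi}\big(\log|\cdot|*|u|^2\big)u-|u|^{p-2}u=0 .$$

*Then $u=0$.*

*Proof.* Suppose $u\ne0$. Apply (2.4) to $\psi=e^{i\lambda t}u$, with $G$ as in Lemma 3.3, $\xi=0$ and $b\equiv R$. The left side vanishes.

By the first inequality in (2.2), $\int_Q|u|^p=o(m_Q)$ as $Q$ goes to infinity. So outside a large fixed ball $B_{r_0}$, the nonlinear and bilaplacian terms are small multiples of $\mathcal F$. Inside that ball they are $O(R^{-k})$. The proof of (3.5), with $s=r_0/R$, then gives $\mathcal Z\le C_kR^{-k}$ for large $R$ and every odd $k\ge 9$. This implies (3.14), and Lemma 3.6 gives a contradiction. ∎

**Remark 3.8.** Corollary 3.7 is incompatible with the existence statements for $\gamma<0$ and $p<4$ in the arXiv version of [6]. The solutions asserted there are extremizers of a problem invariant under $u\mapsto|u|$. They would therefore yield a nonnegative solution. This is already excluded by Sturm comparison, since $\lambda-q\phi\to-\infty$.

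## 4. Dispersion of the solutions of $(\mathcal P_0)$

We can now prove our main result.

**Theorem 4.1.** *Let $q>0$ and $2<p<4$. Let $\psi$ be a solution of $(\mathcal P_0)$ with mass $M>0$ and $|x|\psi(0)\in L^2$. Then, as $t\to\pm\infty$:*

*(i) for every $\gamma<1$,*
$$\sup_{z\in\mathbb R^2}\int_{|x-z|\le|t|^\gamma}|\psi(t,x)|^2dx\to0;$$

*(ii) $\displaystyle\int_t^{t+1}\|\psi(t')\|_p^p\,dt'\to0$;*

*(iii) $\displaystyle\|\nabla\psi(t)\|_2^2\sim\frac{qM^2}{4\pi}\log|t|$ and $\displaystyle\||x|\psi(t)\|_2^2\sim\frac{qM^2}\pi t^2\log|t|$.*

By time reversal it is enough to consider $t\to+\infty$. Put $I=\int|x|^2\rho$. By truncation in (2.3), $I$ stays finite and

$$I''=8K-4\kappa P+qM^2/\pi .$$

The energy $e-\frac q4V_0$ is conserved. So $K\le C\log(2+I)$, while $|(\sqrt I)'|\le2\sqrt K$. It follows that $I\le Ct^2\log t$ for large $t$. Jensen's inequality then gives

$$
\iint\log^+\frac{|x-x'|}t\,\rho\rho=O(\log\log t).\tag{4.1}
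$$

Define

$$K_c=\Big\|\nabla\psi-\frac{ix}{2t}\psi\Big\|_2^2=K-\frac{I'}{4t}+\frac I{4t^2},\qquad e_c=\frac{K_c}2-\frac Pp .$$

Since $K_c$ is the kinetic energy of $e^{-i|x|^2/4t}\psi$, inequalities (2.1) hold with $K_c$ in place of $K$. Differentiating, we find

$$e_c'=\frac q2\int\nabla\phi\cdot\Big(j-\frac xt\rho\Big)-\frac1t\Big(K_c-\frac\kappa2P\Big).$$

In particular,

$$
|e_c'|\le C(1+K_c)\qquad\text{for }t\ge1.\tag{4.2}
$$

Since $\int x\cdot\nabla\phi\,\rho=M^2/4\pi$, the functional

$$\mathcal L=e_c+\frac q{8\pi}\iint\log\frac t{|x-x'|}\rho\rho$$

satisfies

$$
t\mathcal L'=-K_c+\frac\kappa2P\le-\frac{K_c}2+C .\tag{4.3}
$$

By (2.1) and (4.1), for large $t$,

$$
\mathcal L\ge\frac{K_c}4+\frac q{8\pi}\iint\log^+\frac t{|x-x'|}\rho\rho-C\log\log t .\tag{4.4}
$$

Integrating (4.3) and using (4.4), we obtain, for large $T$,

$$
\int_1^TK_c\frac{dt}t\le C\log T .\tag{4.5}
$$

**Proposition 4.2.** *We have $\int_1^TP\,dt/t=o(\log T)$.*

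*Proof.* For $A>0$, call $t\ge2$ *good* if

$$\frac1{2h}\int_{t-h}^{t+h}K_c\le A\qquad\text{for all }0<h\le t/2 .$$

We claim that $P(t)\to0$ along good times.

Otherwise there are good times $t_n\to\infty$ with $P(t_n)\ge c>0$. Since $K_c(t_n)\le A$, (2.2) provides unit squares, with centres $z_n$, whose masses stay bounded away from zero. Put $v_n=z_n/t_n$ and

$$\psi_n(t,x)=e^{i\vartheta_n(t)-iv_n\cdot x/2}\,\psi(t_n+t,\,x+z_n+v_nt).$$

Choose the phase $\vartheta_n$ so that $\psi_n$ is a solution whose potential satisfies $\phi_n(t,0)=0$. Then

$$\Big\|\nabla\psi_n-\frac{ix}{2(t_n+t)}\psi_n\Big\|_2^2=K_c(t_n+t).$$

By (4.2) and the goodness of $t_n$, this is bounded on bounded time intervals. Hence $\psi_n$ is locally bounded in $L^\infty_tH^1_x$, and $\phi_n$ is locally bounded by (2.1). The equation then bounds $\partial_t\psi_n$ locally in $L^\infty_tH^{-1}_x$.

A subsequence converges in $C_{loc}(\mathbb R;L^r_{loc})$, for every $r<\infty$, to a function $\psi_\infty\ne0$. The mass at distance larger than $R$ contributes $O(1/R)$ to $\nabla\phi_n$. So the fields converge too, and $\psi_\infty$ is a solution. By Fatou's lemma it satisfies (3.1). This contradicts Theorem 3.1 and proves the claim.

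Apply the Hardy–Littlewood maximal inequality on dyadic intervals. By (4.5), the times in $[2,T]$ which are not good have measure at most $CA^{-1}\log T$ with respect to $dt/t$. Since $P\le CK_c^\delta$, Hölder's inequality and (4.5) bound their contribution to $\int P\,dt/t$ by $CA^{\delta-1}\log T$. Let $T\to\infty$ and then $A\to\infty$. ∎

*Proof of Theorem 4.1.* By (4.3) and Proposition 4.2, $\mathcal L\le o(\log t)$. Then (4.4) gives, as $t\to\infty$ through all times,

$$
K_c+\iint\log^+\frac t{|x-x'|}\rho\rho=o(\log t).\tag{4.6}
$$

A ball of radius $t^\gamma$ with mass $m$ contributes at least $m^2((1-\gamma)\log t-\log2)$ to this integral. This proves (i).

For (ii), apply Lemma 2.1(i) to a partition of unity at scale $t^{1/2}$. By (i), the sum of the terms $\|\zeta\psi\|_2^p$ tends to zero. The sum of the source terms is $O(t^{-1}\log t)$.

Finally, (4.1) and (4.6) give $V_0\sim\frac{M^2}{2\pi}\log t$. Conservation of energy and (2.1) yield $K\sim\frac q2V_0$. Since $|\sqrt K-\sqrt I/(2t)|\le\sqrt{K_c}$, we also get $I\sim4t^2K$. This proves (iii). ∎

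**Remark 4.3.** The proof gives no rate in (i) and no limiting profile. We do not know whether the finite variance assumption can be dropped from Theorem 4.1.

## 5. Existence of solutions for $(\mathcal P_1)$

We now show that confinement restores standing waves throughout the subcritical range. Together with Theorem 1.1, the next result covers every $p>2$.

**Theorem 5.1.** *Let $\alpha,q>0$ and $2<p<4$. For each integer $k\ge0$, problem $(\mathcal P_1)$ has a radial solution with exactly $k$ zeros in $r\in(0,\infty)$.*

*Proof.* Let $X_r$ be the space of real radial functions with finite norm

$$\|u\|^2=\int\big(|\nabla u|^2+|x|^\alpha u^2\big).$$

It embeds compactly in $L^s$ for $2\le s<\infty$. Write $M=\|u\|_2^2$. By Newton's theorem,

$$
\phi_u(x)=\frac1{2\pi}\int\log\max(|x|,|x'|)\,u^2(x')\,dx'\ge\frac M{2\pi}\log|x| ,\tag{5.1}
$$

and $|\phi_u|\le C\|u\|^2\log(2+|x|)$. With $H=-\Delta+|x|^\alpha$, consider in $\mathbb R\times X_r$ the equation

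$$
u=-\lambda H^{-1}u+H^{-1}\big(q\phi_uu+|u|^{p-2}u\big).\tag{5.2}
$$

Its solutions with $\lambda=1$ solve $(\mathcal P_1)$. The last term is continuous, compact and $o(\|u\|)$ at the origin.

Let $E_0(u)<E_1(u)<\cdots$ be the radial eigenvalues of $H-q\phi_u-|u|^{p-2}$. They are simple and depend continuously on $u$. By Sturm's theory, the eigenfunction for $E_k(u)$ has exactly $k$ zeros.

By Rabinowitz's theorem [19], the closure of the set of nontrivial solutions of (5.2) has a component $\mathcal S$ through $(-E_k(0),0)$. This component is either unbounded or contains another trivial solution. On that closure, $-\lambda=E_l(u)$ for an index $l$ which is locally constant. Hence $-\lambda=E_k(u)$ on $\mathcal S$. The second alternative is thus excluded, and $\mathcal S$ is unbounded.

Apply the min–max principle with functions supported in $2<|x|<3$. By (5.1), on $\mathcal S$ we have

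$$-\lambda=E_k(u)\le C_k-\frac{q\log2}{2\pi}M ,$$

where $C_k$ is the corresponding Dirichlet eigenvalue of $H$ in this annulus. So both $\lambda$ and $M$ are bounded on $\mathcal S\cap\{\lambda\le1\}$.

Testing the equation with $u$, we get on this set

$$\|u\|^2\le C+C\int\log(2+|x|)u^2+C\|\nabla u\|_2^{p-2}\le C+\tfrac12\|u\|^2 .$$

Therefore $\mathcal S\cap\{\lambda\le1\}$ is bounded. Being connected and unbounded, $\mathcal S$ contains a point $(1,u)$. This $u$ is nonzero and has exactly $k$ zeros. ∎
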